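\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\he}{\widehat\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\overline M}
\newcommand{\bm}{\mathbf m}
\newcommand{\Meas}{\mathcal M}
\newcommand{\Ser}{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\title[The Benjamin--Ono equation with discrete Laplacian]
{Spectral coordinates for the Benjamin--Ono equation with discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

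\begin{document}

\begin{abstract}
We prove two conjectures of Shiraishi and Tutiya on the periodic Benjamin--Ono
equation with discrete Laplacian, a classical limit of the Macdonald operators in
infinitely many variables. The first gives the values of the integrals of motion on
solitons. The second identifies both families of Hamiltonian flows with a reduction
of the two-dimensional Toda hierarchy.
The Lax operator is a weighted Toeplitz matrix whose compression by the shift is
\(q\) times itself. We solve its inverse spectral problem for positive measures.
This gives \(q\)-analogues of the Verblunsky coefficients, on which the equation acts
by rotations. We deduce an explicit formula for the solution, global existence for
positive data, and a \(q\)-analogue of the strong Szeg\H{o} theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Shiraishi and Tutiya \cite{ST1,TS} introduced the equation
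\begin{equation}\label{eq:BO}
 \partial_t\eta=i\,\eta\sum_{l\neq0}\sgn(l)\,(1-q^{|l|})\,\he_l\,z^l
\end{equation}
for a function \(\eta=\sum_l\he_lz^l\) on the unit circle. The sum is a singular
integral whose kernel is a second difference of the cotangent, and
\eqref{eq:BO} is called the periodic Benjamin--Ono equation with discrete Laplacian.
Its integrals of motion \(I_1,I_2,\dots\) are classical limits of the Macdonald
operators on symmetric functions. We have rescaled the time by \(i\), so that real
data stay real when \(0<q<1\).

Tutiya and Shiraishi \cite{TS} found \(N\)-soliton solutions and evaluated \(I_1\)
and \(I_2\) on them. They conjectured a formula for every \(I_k\), and they solved the
degenerate case \(q=0\). The solitons come from a reduction of the two-dimensional Toda
hierarchy. In \cite{ST2} the same authors constructed two families of Hamiltonians
\(M_k\) and \(\bM_k\). They conjectured that the flows of these Hamiltonians satisfy
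all the equations of the reduced hierarchy, and they checked the lowest equations.

The integral \(I_k\) is a \(k\)-fold constant term, and the calculations of
\cite{TS,ST2} for \(q\neq0\) treat one value of \(k\) at a time. We treat all \(k\)
together, using a trace class operator \(L\) that depends linearly on \(\eta\). With
\(S\) the shift on the Hardy space, it satisfies \(S^*LS=qL\). This relation
survives when \(S\) is multiplied on the right by a unitary function of \(L\).
Every flow \(M_k\) is of this form (Proposition~\ref{prop:vectorfield}).

Theorems~\ref{thm:values} and~\ref{thm:toda} are the two conjectures.
Theorem~\ref{thm:coordinates} solves the inverse spectral problem for \(L\).
Theorem~\ref{thm:flow} uses it to solve \eqref{eq:BO} for positive data, and
Theorem~\ref{thm:szego} gives the trace formulas.

\subsection{Main results}\label{sec:main}

We write \(r=q^{1/2}\) and \((q;q)_k=\prod_{j=1}^k(1-q^j)\).

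\paragraph{The Hamiltonian structure.}
We follow \cite{ST2}. Let \(\alpha_n\), \(n\neq0\), be commuting variables, and put
\(\partial_n=\partial/\partial\alpha_n\). A monomial
\(\alpha^\bm=\prod_n\alpha_n^{m_n}\) has weight \(\sum_nnm_n\) and size
\(|\bm|=\sum_n|n|m_n\). Let \(\Ser\) be the ring of Laurent polynomials in a further
variable \(\eps\) whose coefficients are formal sums of monomials over
\(\mathbb C(r)\). For \(H,F\in\Ser\), with \(H\) of weight zero, the Poisson bracket is
\begin{equation}\label{eq:bracket}
 \{H,F\}:=\sum_{n\neq0}\sgn(n)\,(1-q^{|n|})\,\partial_nH\,\partial_{-n}F.
\end{equation}
Each monomial receives finitely many contributions. Put
\begin{equation}\label{eq:fields}
 \begin{gathered}
 \tau_\pm(z):=\exp\Bigl(-\sum_{n\geq1}\frac{\alpha_{\mp n}\,z^{\pm n}}{1-q^n}\Bigr),\qquad
 \xi(z):=\eps^{-1}\exp\Bigl(-\sum_{n\neq0}r^{-|n|}\alpha_nz^{-n}\Bigr),\\
 \eta(z):=\eps\exp\Bigl(\sum_{n\neq0}\alpha_nz^{-n}\Bigr)
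 =\eps\,\frac{\tau_+(qz)\,\tau_-(z/q)}{\tau_+(z)\,\tau_-(z)}.
 \end{gathered}
\end{equation}
The power of \(z\) only records the weight, so nothing is lost by setting \(z=1\).
The integrals of motion are the constant terms
\[
 I_k:=\CT\Bigl[\eta(w_1)\cdots\eta(w_k)\prod_{a<b}\frac{1-w_b/w_a}{1-qw_b/w_a}\Bigr],
\]
with the denominators expanded in powers of \(w_b/w_a\). The Hamiltonians \(M_k\) are
defined by
\begin{equation}\label{eq:M}
 \exp\sum_{k\geq1}M_kw^{-k}=\frac{\mathcal D(w/q)}{\mathcal D(w)},\qquad
 \mathcal D(w):=\sum_{k\geq0}\frac{q^{k(k-1)/2}}{(q;q)_k}\,I_k\,(-w)^{-k}.
\end{equation}
The Hamiltonians \(\bM_k\) are obtained by replacing \((q,\eta)\) with
\((q^{-1},\xi)\). We have \(M_1=\he_0\), and \eqref{eq:BO} reads
\(\partial_t\eta=i\{M_1,\eta\}\).

\paragraph{Solitons.}
Take nonzero parameters \(\eps,a_1,\dots,a_N,x_1,\dots,x_N\), and put \(b=q^N\eps\).
Assuming that the denominators below do not vanish, set
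\begin{equation}\label{eq:amplitudes}
 c_{ij}:=\frac{(a_i-a_j)^2}{(a_i-qa_j)(a_i-q^{-1}a_j)},\qquad
 d_j:=\frac{a_j-b/q}{a_j-b}\prod_{i\neq j}c_{ij}^{-1},\qquad y_j:=d_j/x_j.
\end{equation}
The \(N\)-soliton has the tau functions
\begin{equation}\label{eq:soliton}
 \tau_+(z)=\sum_{J}z^{|J|}\,C_J\prod_{j\in J}x_j,\qquad
 \tau_-(z)=\sum_{J}z^{-|J|}\,C_J\prod_{j\in J}y_j,\qquad
 C_J:=\prod_{\substack{i<j\\ i,j\in J}}c_{ij},
\end{equation}
where \(J\) runs through the subsets of \(\{1,\dots,N\}\). The Toda times
\(t_k,\bar t_k\) enter by the substitution
\begin{equation}\label{eq:times}
 x_j\longmapsto x_j\exp\sum_{k\geq1}
 \bigl((1-q^k)\,a_j^k\,t_k+(1-q^{-k})\,a_j^{-k}\,\bar t_k\bigr).
\end{equation}

\begin{theorem}[The integrals on solitons]\label{thm:values}
Let \(0<|q|<1\), and let the soliton parameters be complex. Suppose that \(\tau_+\) has
no zero in \(|z|\leq1\) and that \(\tau_-\) has no zero in \(|z|\geq1\). Then for
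every \(k\geq1\),
\[
 \boxed{\;I_k=q^{-k(k-1)/2}\,(q;q)_k\;e_k(a_1,\dots,a_N,b,qb,q^2b,\dots),\;}
\]
where \(e_k\) is the elementary symmetric function.
\end{theorem}

\begin{definition}[The reduced Toda hierarchy]\label{def:toda}
Consider polynomials over \(\mathbb C(q)\) in \(\eps^{\pm1}\), the \(M_k\), the
\(\bM_k\), and the derivatives of all orders of \(\tau_\pm(q^jz)\), \(j\in\mathbb Z\),
in the times \(t_k,\bar t_k\). Such a polynomial is a \emph{Toda equation} if it
vanishes on every soliton, with
\begin{equation}\label{eq:Mvalues}
 kM_k=(1-q^k)\sum_ja_j^k+b^k,\qquad k\bM_k=(1-q^{-k})\sum_ja_j^{-k}+b^{-k}.
\end{equation}
\end{definition}

The sequences \(\tau_+(q^{-n}z)\) and \(\tau_-(q^{-n}z)\) are the soliton tau functions
of the two-dimensional Toda hierarchy \cite{UT}, with spectral parameters
\((a_j,qa_j)\) and \((qa_j,a_j)\), divided by the vacuum tau function. So the definition
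includes every Hirota equation of that hierarchy for either sequence. It also includes
the equations that couple \(\tau_+\) to \(\tau_-\).

\begin{theorem}[The Toda flows]\label{thm:toda}
The Hamiltonians \(M_k\) and \(\bM_k\) Poisson commute. Every Toda equation holds
identically in \(\Ser\) for the series \eqref{eq:fields}, with
\[
 \boxed{\;\partial_{t_k}=\{M_k,\,\cdot\,\},\qquad
 \partial_{\bar t_k}=-\{\bM_k,\,\cdot\,\}.\;}
\]
\end{theorem}

\begin{corollary}\label{cor:miwa}
Put \(\tau^w_\pm:=\exp\bigl(-\sum_kw^{-k}\{M_k,\cdot\}/k\bigr)\tau_\pm\) and
\(Y(w):=\exp\bigl(-\sum_kM_kw^{-k}\bigr)\). As series in \(w^{-1}\),
\[
 \tau_-(z)\,\tau_+^w(z)-Y(w)\,\tau_-^w(z)\,\tau_+(z)
 =\frac{\eps}{w}\,\tau_-(z/q)\,\tau_+^w(qz).
\]
\end{corollary}

\paragraph{The Lax operator.}
Both theorems are deduced from the case of positive data. From now on \(0<q<1\),
unless stated otherwise. Let \(\Meas\) be the space of finite positive measures on the
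circle with infinite support, with the weak topology. Put
\(\he_l=\int z^{-l}\,d\eta\). A function is identified with a measure by means of
normalized arc length. The Hardy space \(H^2\) has the orthonormal basis
\(1,z,z^2,\dots\), its inner product is linear in the first argument, and \(S\) is
multiplication by \(z\).

\begin{definition}[The Lax operator]\label{def:lax}
For a measure \(\eta\), the operator \(L=L(\eta)\) on \(H^2\) is given by
\[
 \ip{Lf}{g}=\int f(rz)\,\overline{g(rz)}\,d\eta(z).
\]
Its matrix entries are \(L_{jk}=\ip{Lz^k}{z^j}=r^{j+k}\,\he_{j-k}\).
\end{definition}

For \(\eta\in\Meas\), the eigenvalues \(\lambda_0>\lambda_1>\cdots\) of \(L\) are
simple and satisfy \(0<\lambda_n\leq q\lambda_{n-1}\). There is a unique orthonormal
eigenbasis \(f_0,f_1,\dots\) with
\begin{equation}\label{eq:phases}
 \ip{1}{f_0}>0,\qquad\ip{Sf_n}{f_{n+1}}>0\quad(n\geq0).
\end{equation}
The number \(v_n:=\ip{1}{f_n}\) vanishes exactly when \(\lambda_n=q\lambda_{n-1}\).
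These statements are proved in Lemma~\ref{lem:gaps}. For \(n\geq1\) put
\[
 \zeta_n:=\Bigl(1-\frac{\lambda_n}{q\lambda_{n-1}}\Bigr)^{1/2}\frac{v_n}{|v_n|},
\]
with \(\zeta_n=0\) if \(v_n=0\). Thus \(\zeta_n\) lies in the open unit disc
\(\mathbb D\).

\begin{theorem}[Spectral coordinates]\label{thm:coordinates}
The map \(\eta\mapsto(\lambda_0,\zeta_1,\zeta_2,\dots)\) is a homeomorphism from
\(\Meas\) onto \((0,\infty)\times\mathbb D^\infty\), with the product topology.
\end{theorem}

\paragraph{The initial value problem.}
For \(k\geq0\), take the coefficient of \(z^k\) in \eqref{eq:BO} and combine the terms
\(l=k+m\) and \(l=-m\). The result is
\begin{equation}\label{eq:fourier}
 \partial_t\he_k=i\sum_{l=1}^k(1-q^l)\,\he_l\,\he_{k-l}
 +i\,(1-q^k)\sum_{m\geq1}q^m\,\he_{k+m}\,\he_{-m}.
\end{equation}
This form of the equation makes sense for real measures.

\begin{theorem}[The explicit formula]\label{thm:flow}
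Let \(\eta(0)\in\Meas\), and put \(L=L(\eta(0))\).
\begin{enumerate}
\item[(i)] The system \eqref{eq:fourier} has a unique solution \(\eta(t)\),
\(t\in\mathbb R\), in positive measures. For \(k\geq0\),
\[
 \boxed{\;\he_k(t)=r^{-k}\,\bigl\langle(e^{it(1-q)L}S^*)^kL1,\,1\bigr\rangle.\;}
\]
\item[(ii)] The eigenvalues are constant, and
\(\zeta_n(t)=e^{it(1-q)(\lambda_0+\dots+\lambda_{n-1})}\,\zeta_n(0)\).
\item[(iii)] If \(\eta(0)\) is a strictly positive function in the Sobolev space
\(W^{s,2}\), \(s>1/2\), then so is \(\eta(t)\) for all \(t\).
\end{enumerate}
\end{theorem}

We make no claim about the long-time behaviour of data that change sign.

\begin{theorem}[The trace formulas]\label{thm:szego}
A measure \(\eta\in\Meas\) has the form \(e^\varphi\), with \(\varphi\in W^{1/2,2}\), if
and only if \(\sum_nn|\zeta_n|^2<\infty\). In that case, writing
\(\varphi=\log\eps+\sum_{n\neq0}\alpha_nz^{-n}\),
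\[
 \eps=\lambda_0\prod_{n\geq1}(1-|\zeta_n|^2),\qquad
 \boxed{\;\prod_{n\geq1}(1-|\zeta_n|^2)^{-n}
 =\exp\sum_{n\geq1}\frac{n\,|\alpha_n|^2}{1-q^n},\;}
\]
and \(t\mapsto\log\eta(t)\) is almost periodic with values in \(W^{1/2,2}\).
\end{theorem}

\subsection{Relation to the literature}
The equation, its commuting integrals, its solitons and the two conjectures are from
\cite{ST1,TS,ST2}. Nazarov and Sklyanin \cite{NS} constructed the Lax operator of the
quantum system. We use classical versions of three identities in the form given by
Mickler \cite{Mic}. He writes that operator, up to conjugation, as a dilation times a
projected current, computes its \(q\)-commutator with the shift, and expresses its
compressed resolvent as a product. The classical versions are proved below.

Our method follows the theory of the ordinary Benjamin--Ono equation. Moll \cite{Moll}
used interlacing under the shift to describe its finite-gap solutions. G\'erard and
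Kappeler \cite{GK} constructed its Birkhoff coordinates, and we take the normalization
\eqref{eq:phases} from them. G\'erard \cite{G} proved its explicit formula. The use of a
compact operator together with its shifted copy to solve an inverse problem goes back
to G\'erard and Grellier \cite{GG}. Soliton determinants arising from a rank-one
condition are treated by Kasman and Gekhtman \cite{KG}.

We know of no earlier proof of either conjecture for \(q\neq0\).
Theorems~\ref{thm:coordinates}, \ref{thm:flow} and~\ref{thm:szego} also appear to be
new.

\paragraph{Organization.}
Section~\ref{sec:lax} establishes the properties of \(L\).
Section~\ref{sec:inverse} solves the inverse problem, and Section~\ref{sec:flows}
identifies the flows. Section~\ref{sec:solitons} proves the two conjectures and the
trace formulas, and ends with an example. Section~\ref{sec:comparison} describes the
limits \(q\to0\) and \(q\to1\) and the relation to the quantum operator.
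Appendix~\ref{sec:tame} contains the estimates for formal series.

\section{The Lax operator}\label{sec:lax}

\subsection{The shift}

Put \(u_l:=r^{|l|}\he_l\). Then
\begin{equation}\label{eq:entries}
 L_{jk}=q^{\min(j,k)}u_{j-k},\qquad S^*LS=qL.
\end{equation}
The entries are absolutely summable, so \(L\) is of trace class. By dominated
convergence, a weakly convergent sequence of positive measures gives a sequence of
operators that converges in trace norm. If \(\eta\) is a bounded function, then
\(L=RT_\eta R\), where \(Rf(z)=f(rz)\) and \(T_\eta=(\he_{j-k})_{j,k\geq0}\) is the
Toeplitz operator.

Call \((L,S,e)\) an \emph{admissible triple} on a Hilbert space if \(L\) is positive,
injective and of trace class, \(e\) is a unit vector, \(S\) is an isometry with range
\(e^\perp\), and \(S^*LS=qL\).

\begin{lemma}\label{lem:triples}
For \(\eta\in\Meas\), the triple \((L(\eta),S,1)\) is admissible. Every admissible
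triple is unitarily equivalent to one of this form. The measure is unique, and
\(r^k\he_k=\ip{Le}{S^ke}\) for \(k\geq0\).
\end{lemma}

\begin{proof}
If \(\ip{L(\eta)f}{f}=0\), then \(f\) has infinitely many zeros on \(|z|=r\), so
\(f=0\). With \eqref{eq:entries} this proves the first statement.

Let \((L,S,e)\) be admissible. If \(f=S^ng\), then
\(\ip{Lf}{f}=q^n\ip{Lg}{g}\leq q^n\|L\|\,\|f\|^2\). Hence the ranges of the \(S^n\)
intersect in zero, and the orthonormal vectors \(S^ke\) form a basis. In this basis the
matrix \(r^{-j-k}L_{jk}\) is Toeplitz, and its finite sections are positive definite.
By Herglotz's theorem it is the moment matrix of a unique positive measure. The support
is infinite because every finite section is nonsingular.
\end{proof}

\subsection{The compressed resolvent}

Let \(L\) be of trace class, let \(e\) be a unit vector, and let \(L'\) be the
compression of \(L\) to \(e^\perp\). Cramer's rule gives
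\begin{equation}\label{eq:cramer}
 W(w):=\ip{(w-L)^{-1}e}{e}=\frac1w\,\frac{\det(1-L'/w)}{\det(1-L/w)}.
\end{equation}
In an admissible triple, \(S\) is a unitary equivalence from \(qL\) to \(L'\). Therefore
\begin{equation}\label{eq:W}
 W(w)=\sum_{n\geq0}\frac{|v_n|^2}{w-\lambda_n}
 =\frac1w\prod_{n\geq0}\frac{w-q\lambda_n}{w-\lambda_n},
\end{equation}
where \(f_n\) is an orthonormal eigenbasis, the eigenvalues are in weakly decreasing
order, and \(v_n=\ip{e}{f_n}\).

\begin{lemma}\label{lem:gaps}
In an admissible triple:
\begin{enumerate}
\item[(i)] \(\lambda_{n+1}\leq q\lambda_n\) for all \(n\geq0\).
\item[(ii)] \(v_0\neq0\), and \(v_{n+1}=0\) if and only if \(\lambda_{n+1}=q\lambda_n\).
\item[(iii)] The vector \(Sf_n\) is a multiple of \(f_{n+1}\) if
\(\lambda_{n+1}=q\lambda_n\), and of \((L-q\lambda_n)^{-1}e\) otherwise. In both cases
\(\ip{Sf_n}{f_{n+1}}\neq0\).
\end{enumerate}
\end{lemma}

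\begin{proof}
Part~(i) is the interlacing of the eigenvalues of \(L\) and \(L'\). It shows that the
eigenvalues are simple, and that \(\lambda_m=q\lambda_n\) forces \(m=n+1\). Taking
residues in \eqref{eq:W} gives (ii).

The vector \(Sf_n\) spans the eigenspace of \(L'\) for \(q\lambda_n\). If
\(\lambda_{n+1}=q\lambda_n\), then \(f_{n+1}\) lies in \(e^\perp\) and spans the same
eigenspace. Otherwise \(L-q\lambda_n\) is invertible, and it sends \(Sf_n\) to a nonzero
multiple of \(e\). Then \(\ip{Sf_n}{f_{n+1}}\) is a nonzero multiple of \(v_{n+1}\).
\end{proof}

\subsection{The integrals of motion}

\begin{proposition}\label{prop:integrals}
For \(\eta\in\Meas\) we have \(\mathcal D(w)=\det(1-L/w)\). Consequently
\begin{equation}\label{eq:moments}
 M_k=\frac{1-q^k}{k}\tr L^k,\qquad
 \exp\sum_{k\geq1}M_kw^{-k}=wW(w)=\sum_{k\geq0}(L^k)_{00}\,w^{-k}.
\end{equation}
\end{proposition}

\begin{proof}
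By Andr\'eief's identity, the principal minor of \(L\) on the indices
\(j_1<\dots<j_k\) is
\[
 \frac{q^{j_1+\dots+j_k}}{k!}\int\bigl|\det(w_a^{j_b})\bigr|^2\prod_ad\eta(w_a).
\]
Sum over the indices, using the Cauchy--Binet formula and then the Cauchy determinant:
\[
 \tr\Lambda^kL=\frac1{k!}\int\det\Bigl(\frac1{1-qw_a/w_b}\Bigr)\prod_ad\eta(w_a)
 =\frac{q^{k(k-1)/2}}{k!\,(1-q)^k}\int\prod_{a\neq b}\frac{1-w_a/w_b}{1-qw_a/w_b}
 \prod_ad\eta(w_a).
\]
The sum of \(\prod_{a<b}(1-qw_a/w_b)/(1-w_a/w_b)\) over the permutations of the
variables is \((q;q)_k/(1-q)^k\) \cite[III.(1.4)]{Mac}. Symmetrizing the kernel of
\(I_k\) therefore gives \(\tr\Lambda^kL=q^{k(k-1)/2}I_k/(q;q)_k\). The remaining
formulas follow from \eqref{eq:M} and \eqref{eq:W}.
\end{proof}

The coefficient of each monomial \(\alpha^\bm\) in \(M_k\) and in \((L^k)_{00}\) is
rational in \(q\). So the relation between them in \eqref{eq:moments} holds in \(\Ser\),
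and we may replace \((q,\eta)\) with \((q^{-1},\xi)\). This gives
\begin{equation}\label{eq:barmoments}
 \exp\sum_{k\geq1}\bM_kw^k=\sum_{k\geq0}(\overline L{}^{\,k})_{00}\,w^k,\qquad
 \overline L:=R^{-1}T_\xi R^{-1}.
\end{equation}

\section{The spectral coordinates}\label{sec:inverse}

\subsection{The inverse problem}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
The coordinates determine the eigenvalues through
\begin{equation}\label{eq:lambda}
 \lambda_n=q\,(1-|\zeta_n|^2)\,\lambda_{n-1}.
\end{equation}
They determine the moduli of the \(v_n\) by \eqref{eq:W}, and the arguments by
definition. So \(L\) and \(e\) are known in the eigenbasis. The shift is then determined
by Lemma~\ref{lem:gaps}(iii) and \eqref{eq:phases}. By Lemma~\ref{lem:triples} the map
is injective.

Now take any point of \((0,\infty)\times\mathbb D^\infty\), and define \(\lambda_n\) by
\eqref{eq:lambda}. The rational functions
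\[
 \prod_{n<N}(w-q\lambda_n)\Big/\prod_{n\leq N}(w-\lambda_n)
\]
have weakly interlacing zeros and poles, so they are Cauchy transforms of probability
measures on \([0,\lambda_0]\). Their limit \(W(w)\), the product in \eqref{eq:W}, is
therefore the Cauchy transform of a probability measure on
\(\{0,\lambda_0,\lambda_1,\dots\}\). The mass at \(0\) is
\[
 \lim_{s\downarrow0}\prod_n\frac{s+q\lambda_n}{s+\lambda_n}=0,
\]
because each factor is at most \(1\) and tends to \(q\). Let \(\kappa_n\) be the mass at
\(\lambda_n\). Then \(\kappa_0>0\), and \(\kappa_n=0\) exactly when \(\zeta_n=0\).

On a Hilbert space with orthonormal basis \(f_n\), put \(Lf_n=\lambda_nf_n\) and
\[
 e=\kappa_0^{1/2}f_0+\sum_{\zeta_n\neq0}\kappa_n^{1/2}\,\frac{\zeta_n}{|\zeta_n|}\,f_n.
\]
The compression \(L'\) is positive and injective. By \eqref{eq:cramer} its eigenvalues
are the \(q\lambda_n\). Let \(Sf_n\) be a unit eigenvector of \(L'\) for \(q\lambda_n\).
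Then \((L,S,e)\) is admissible. By Lemma~\ref{lem:gaps}(iii) we can choose these
eigenvectors so that \eqref{eq:phases} holds. Lemma~\ref{lem:triples} now gives a
measure with the prescribed coordinates.

Simple eigenvalues and their spectral projections depend continuously on \(L\). Hence
so do the eigenvectors normalized by \eqref{eq:phases}. Thus \(\zeta_n\) is continuous
where \(v_n\neq0\). It is continuous at the other points because its modulus is
continuous and vanishes there.

Conversely, suppose that the coordinates of a sequence in \(\Meas\) converge to those of
\(\eta\). The masses are bounded, since \(\he_0\leq\lambda_0\). Let \(\eta'\) be a weak
limit point. The operator \(L(\eta')\) has the same positive eigenvalues as \(L(\eta)\),
so it has infinite rank, and \(\eta'\in\Meas\). By continuity and injectivity,
\(\eta'=\eta\).
\end{proof}

\subsection{The torus action}

Let \(\eta\in\Meas\), and let \(A\) be a bounded operator with \(Af_n=\theta_nf_n\) and
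\(\theta_n\in\mathbb R\). The triple \((L,Se^{-iA},1)\) is admissible. Write
\(\eta^A\) for its measure.

\begin{lemma}\label{lem:torus}
The measure \(\eta^A\) has the same eigenvalues as \(\eta\). For \(k\geq0\) and
\(n\geq1\),
\[
 u_k(\eta^A)=\ip{(e^{iA}S^*)^kL1}{1},\qquad
 \zeta_n(\eta^A)=e^{i(\theta_0+\dots+\theta_{n-1})}\,\zeta_n(\eta).
\]
\end{lemma}

\begin{proof}
The first formula is Lemma~\ref{lem:triples}. The eigenvectors that satisfy
\eqref{eq:phases} for \(Se^{-iA}\) are \(e^{-i(\theta_0+\dots+\theta_{n-1})}f_n\). This
gives the second formula.
\end{proof}

Differentiating the first formula gives
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\Big|_{t=0}u_k(\eta^{tA})
 =i\sum_{j=0}^{k-1}\ip{A(S^*)^{k-j}L1}{z^j}
 =i\sum_{j=0}^{k-1}\sum_{m\geq0}A_{jm}\,u_{k-j+m}.
\end{equation}

\section{Explicit form of the flows}\label{sec:flows}

\subsection{The Hamiltonian vector fields}

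\begin{proposition}\label{prop:vectorfield}
Let \(\eta\) be smooth and strictly positive. Take either \(H=M_p\) and
\(A=(1-q^p)L^p\), or \(H=\log\lambda_n\) and \(A\) the orthogonal projection onto
\(f_n\). Then, for every Fourier coefficient,
\[
 \frac{d}{dt}\Big|_{t=0}\eta^{tA}=i\{H,\eta\}.
\]
\end{proposition}

\begin{proof}
In both cases \(dH=\tr(B\,dL)\), where \(B\) is bounded, commutes with \(L\), and
satisfies \(LB=A\). In both cases \(A=RA'R\) with \(A'\) bounded; for the projection, use
\(A=\lambda_n^{-2}LAL\). Since \(\partial_l\eta=z^{-l}\eta\), we have
\(\partial_lL=r^{-l}(S^*)^lL\) and \(\partial_{-l}L=r^{-l}LS^l\) for \(l>0\). Hence
\[
 \partial_lH=r^{-|l|}\sum_{j-m=l}A_{jm}\qquad(l\neq0).
\]
Both sides of the assertion are real, so it suffices to compare the coefficients of
\(z^k\) for \(k\geq0\). By \eqref{eq:bracket},
\begin{equation}\label{eq:bracketu}
 \{H,u_k\}=\sum_{j,m\geq0}A_{jm}\,(1-q^{j-m})\,q^{\min(0,\,k-j+m)}\,u_{k-j+m}.
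\end{equation}
By \eqref{eq:entries}, the factor that multiplies \(A_{jm}\) equals
\[
 \mathbf 1_{j<k}\,u_{k-j+m}+\mathbf 1_{j\geq k}\,q^{k-j}L_{m,j-k}-q^{-m}L_{m+k,j}.
\]
The contributions of the last two terms to \eqref{eq:bracketu} are
\[
 \sum_{n\geq0}q^{-n}(AL)_{n+k,n}\qquad\text{and}\qquad
 -\sum_{n\geq0}q^{-n}(LA)_{n+k,n}.
\]
The first double sum converges absolutely. Indeed its terms have modulus
\(r^kq^m|A'_{n+k,m}|\,|(T_\eta)_{mn}|\), and the Cauchy--Schwarz inequality applies to
the sum over \(n\). The second converges for the same reason. They cancel because
\(AL=LA\). The remaining term, multiplied by \(i\), is \eqref{eq:derivative}.
\end{proof}

By Lemma~\ref{lem:torus}, the Hamiltonian
\(-\log(1-|\zeta_n|^2)=\log(q\lambda_{n-1}/\lambda_n)\) rotates \(\zeta_n\) with unit
speed and fixes the other coordinates. These functions are therefore action variables.

\subsection{The initial value problem}

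\begin{proof}[Proof of Theorem~\ref{thm:flow}]
(i), (ii) Put \(A=(1-q)L\) and \(\eta(t)=\eta(0)^{tA}\). This is a flow by
Lemma~\ref{lem:torus}, so \eqref{eq:derivative} applies at every time. Collecting the
terms with a given value of \(j-m\) gives
\[
 \partial_tu_k=i\sum_{l=1}^k(1-q^l)\,u_lu_{k-l}+i\,(1-q^k)\sum_{m\geq1}u_{k+m}u_{-m}.
\]
This is \eqref{eq:fourier}. The right side is a bounded quadratic map on \(\ell^1\).
Any solution in positive measures has constant mass and satisfies
\(|u_k|\leq r^{|k|}\he_0\). Gr\"onwall's inequality in \(\ell^1\) therefore gives
uniqueness. The formulas are those of Lemma~\ref{lem:torus}.

(iii) The space \(W^{s,2}\) is an algebra, so \eqref{eq:BO} has a local solution in it.
This solution stays strictly positive, since \eqref{eq:BO} has the form
\(\partial_t\eta=\eta\cdot(\text{real function})\). It agrees with \(\eta(t)\) by
uniqueness. Put \(F=\he_0/2+\sum_{k\geq1}\he_kz^k\), so that
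\(\eta=2\operatorname{Re}F\) on the circle. Multiply \eqref{eq:fourier} by \(z^k\) and
sum over \(k\). We have \(|\he_k|\leq\he_0\) and
\(|\sum_{k\geq1}\he_{k+m}z^k|\leq|F|+(m+1)\he_0\). Together with \eqref{eq:BO} this gives
\[
 \partial_tF=iF^2+O(1+|F|),\qquad
 \partial_t\log\eta=-2\operatorname{Im}F+O(1)
\]
at each point of the circle. The constants depend only on \(q\) and \(\he_0\). Therefore
\[
 \partial_t\log\frac{1+|F|^2}{\eta}=\frac{2\operatorname{Im}F}{1+|F|^2}+O(1)=O(1).
\]
Since \(\eta\leq2|F|\), the norm \(\|F\|_\infty\) stays bounded on bounded time
intervals. The product estimate in \(W^{s,2}\) gives
\(\|\partial_t\eta\|_{W^{s,2}}\leq C(1+\|F\|_\infty)\|\eta\|_{W^{s,2}}\). So the local
solution extends to all times.
\end{proof}

\section{Solitons and the Toda hierarchy}\label{sec:solitons}

We first identify the solitons among the positive measures. The conjectures then follow
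by analytic continuation and by density.

\subsection{Finite-gap measures}

A measure in \(\Meas\) is \emph{\(N\)-gap} if \(\zeta_n=0\) for \(n>N\). For a polynomial
\(\tau_+\) of degree at most \(N\) with \(\tau_+(0)=1\), put
\[
 \tau_-(z)=\overline{\tau_+(1/\bar z)},\qquad \Theta(z)=z^N\tau_-(z/r)/\tau_+(rz).
\]
The formula \eqref{eq:fields} for \(\eta\) in terms of \(\tau_\pm\) can then be written
\begin{equation}\label{eq:theta}
 \eta(z)\,\Theta(rz)=q^N\eps\,\Theta(z/r).
\end{equation}

\begin{proposition}\label{prop:finitegap}
\begin{enumerate}
\item[(i)] Let \(\eta\) be \(N\)-gap. The span \(K\) of \(f_0,\dots,f_{N-1}\) is stable
under \(S^*\). Put \(X=S^*|_K\). The polynomial \(\tau_+(z)=\det(1-zX/r)\) has no zero in
\(|z|\leq1\), and \(\eta=\eps\,|\tau_+(qz)/\tau_+(z)|^2\) with \(\eps=q^{-N}\lambda_N\).
\item[(ii)] If \(\eps>0\), and \(\tau_+\) is any polynomial with \(\tau_+(0)=1\) and no
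zero in \(|z|\leq1\), then \(\eps\,|\tau_+(qz)/\tau_+(z)|^2\) is \(N'\)-gap for some
\(N'\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:gaps}, \(f_{N+j}=z^jf_N\) and \(\lambda_{N+j}=q^j\lambda_N\) for
\(j\geq0\). These vectors are orthonormal and span a subspace of codimension \(N\). So
\(f_N\) is a Blaschke product of degree \(N\), and \(K=(f_NH^2)^\perp\) is stable under
\(S^*\). The eigenvalues of \(X\) are the conjugates of the zeros of \(f_N\). Hence
\(f_N\) is a constant multiple of \(\Theta\).

Pair the equation \(L(z^j\Theta)=q^j\lambda_Nz^j\Theta\) with \(z^k\), for all
\(j,k\geq0\). This shows that the Fourier series of the measure \(\Theta(rz)\eta\) is the
Taylor series of \(\lambda_N\Theta(z/r)\). By the F.~and M.~Riesz theorem, the rational
function \(\Theta(z/r)\) lies in \(H^1\), so it has no pole in \(|z|\leq1\). Its poles are
the zeros of \(\tau_+\). It follows that \(\Theta(rz)\) has no zero on the circle, and
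\eqref{eq:theta} determines \(\eta\).

(ii) Let \(N\) be the degree. Now \(\Theta\) is a Blaschke product of degree \(N\), and
\eqref{eq:theta} shows that each \(z^j\Theta\) is an eigenvector of \(L\). So \(1\) lies
in the finite-dimensional invariant subspace \((z\Theta H^2)^\perp\). Only finitely many
\(v_n\) are nonzero.
\end{proof}

Call the soliton \eqref{eq:soliton} \emph{real} if \(0<a_{j+1}<qa_j\) for
\(1\leq j\leq N\), where \(a_{N+1}=b\), and if \(y_j=\bar x_j\) for all \(j\).

\begin{proposition}\label{prop:solitons}
The real \(N\)-solitons are exactly the \(N\)-gap measures with
\(\zeta_1\cdots\zeta_N\neq0\). The parameters are \(a_j=\lambda_{j-1}\) and
\(b=\lambda_N\). The map \(\eta\mapsto\eta^A\) multiplies \(x_j\) by
\(e^{i\theta_{j-1}}\).
\end{proposition}

\begin{proof}
Take such a measure, and put \(X_{mn}=\ip{S^*f_n}{f_m}\). The operator \(1-SS^*\) is the
projection onto the constants, and \(S^*L-qLS^*=S^*L(1-SS^*)\). Therefore
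\[
 (\lambda_n-q\lambda_m)\,X_{mn}=\bar v_n\,\ip{S^*L1}{f_m}.
\]
The factors on the left are nonzero for \(m,n<N\). By the Cauchy determinant, a principal
minor of \(X\) is the product of its diagonal entries times the corresponding \(C_J\). So
\(\det(1-zX/r)\) is the polynomial \(\tau_+\) of \eqref{eq:soliton}, with
\(x_j=-X_{j-1,j-1}/r\).

By Lemma~\ref{lem:gaps}(iii), \(Sf_{j-1}\) is a unit vector proportional to
\((L-qa_j)^{-1}1\). The squared norm of the latter is \(-W'(qa_j)\). Thus
\[
 |X_{j-1,j-1}|^2=\frac{\operatorname{Res}_{w=a_j}W(w)}{-(1-q)^2a_j^2\,W'(qa_j)},\qquad
 W(w)=\frac1{w-b}\prod_{i=1}^N\frac{w-qa_i}{w-a_i}.
\]
Evaluating the residue and the derivative gives
\[
 |X_{j-1,j-1}|^2=\frac{qa_j-b}{a_j-b}\prod_{i\neq j}
 \frac{(a_j-qa_i)(a_j-q^{-1}a_i)}{(a_j-a_i)^2}=q\,d_j.
\]
Hence \(y_j=\bar x_j\), and the measure is a real soliton. Replacing \(S\) with
\(Se^{-iA}\) replaces \(X\) with \(e^{iA}X\), which gives the last statement. So all
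arguments of the \(x_j\) occur. All admissible values of \(a_1,\dots,a_N,b\) occur by
Theorem~\ref{thm:coordinates}.
\end{proof}

\begin{lemma}\label{lem:density}
Let \(p\) be a polynomial with \(p(0)=0\), and let \(\eps_0>0\) and \(\rho\geq1\). There
is a sequence of real solitons with \(\eps\to\eps_0\) and \(\log\tau_+\to p\) uniformly
on \(|z|\leq\rho\).
\end{lemma}

\begin{proof}
The Taylor polynomials of \(e^p\) converge uniformly on this disc. By
Proposition~\ref{prop:finitegap}(ii), those of large degree define finite-gap measures.
On the set of \(N\)-gap measures, \(\eps\) and the matrix \(X\) depend continuously on
\((\lambda_0,\zeta_1,\dots,\zeta_N)\). A small perturbation makes
\(\zeta_1,\dots,\zeta_N\) nonzero.
\end{proof}

\subsection{The values of the integrals}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For real solitons the formula follows from Propositions~\ref{prop:integrals}
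and~\ref{prop:solitons}. In general write \(\tau_+=\prod_{j=1}^N(1-\beta_jz)\) and
\(\tau_-=\prod_{j=1}^N(1-\gamma_j/z)\), with \(|\beta_j|,|\gamma_j|<1\). Expand the
denominators in \(I_k\) as geometric series. Then \(I_k\) is a finite combination of
generating series for the nonnegative integer solutions of linear systems. Such a series
is the Hilbert series of a finitely generated module over an affine semigroup ring.
Hence \(I_k=P/Q\), where \(P\) is a polynomial and \(Q\) is a product of factors
\(1-\mu\), with \(\mu\) a nonconstant monomial in \(q,\beta_j,\gamma_j\). In particular
\(Q\neq0\) under our hypotheses.

After multiplying \(P\) and \(Q\) by the permutations of \(Q\), we may assume that both
are symmetric in the \(\beta_j\) and in the \(\gamma_j\). They are then polynomials in
\(q,\eps\) and the coefficients of \(\tau_\pm\). The assertion, multiplied by \(Q\),
becomes an identity of rational functions of \(q,\eps,a_j,x_j\). It holds when
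\((q,\eps,a_1,\dots,a_N)\) lies in a nonempty real open set and \(|x_j|^2=d_j>0\). This
set is Zariski dense.
\end{proof}

\subsection{The Toda flows}

For \(0<\delta<1\), let \(U_\delta\) be the set of real solitons, of any order \(N\), for
which \(\log\tau_+\) is holomorphic near the disc \(|z|\leq1/\delta\) and has modulus less
than \(1\) on it. For each \(N\) this is an open condition. On \(U_\delta\) we have
\(|\alpha_n|\leq\delta^{|n|}\). By Lemma~\ref{lem:tame}, each formal series used below
converges there when \(\delta\) is small.

The operator \(L^{-1}\) is unbounded, so Proposition~\ref{prop:vectorfield} does not apply
to \(\bM_k\). We use instead the two expansions of one rational function. At a real
soliton, \(1\) is a finite sum of eigenvectors. Hence \(W(w)\) and
\[
 W_n(w):=\bigl\langle(\partial_nL)(w-L)^{-1}1,\,(\bar w-L)^{-1}1\bigr\rangle
\]
are rational in \(w\). By \eqref{eq:moments}, the expansion of \(W_n/W\) at infinity is
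\(\sum_k(\partial_nM_k)w^{-k}\).

\begin{lemma}\label{lem:negative}
Fix \(k\geq1\). If \(\delta\) is small, then on \(U_\delta\), as \(w\to0\),
\[
 W(w)=-\eps^{-1}\exp\sum_{j=1}^k\bM_jw^j+O(w^{k+1}),\qquad
 \frac{W_n(w)}{W(w)}=\sum_{j=1}^k(\partial_n\bM_j)\,w^j+O(w^{k+1}).
\]
\end{lemma}

\begin{proof}
Put \(g_\pm=\exp\bigl(-\sum_{n\geq1}\alpha_{\mp n}z^{\pm n}\bigr)\). Then
\(T_\eta^{-1}=\eps^{-1}T_{g_+}T_{g_-}\). Let \(\ell^1_\rho\) be the space of power series
\(\sum_jc_jz^j\) with \(\sum_j|c_j|\rho^j<\infty\). For \(1\leq\rho<1/\delta\), the
operators \(T_{g_\pm}\) are bounded on \(\ell^1_\rho\) and holomorphic in each
\(\alpha_n\). The operator \(R^{-1}\) maps \(\ell^1_\rho\) to \(\ell^1_{r\rho}\). So for
\(\delta<q^{k+1}\) the vectors
\[
 \psi_j:=(R^{-1}T_\eta^{-1}R^{-1})^j1,\qquad0\leq j\leq k+1,
\]
lie in \(H^2\), are holomorphic in each \(\alpha_n\), and satisfy \(L\psi_j=\psi_{j-1}\).

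We have \(T_{g_-}1=1\) and \(\ip{T_{g_+}f}{1}=\ip{f}{1}\). Since
\(g_-(rz)\,g_+(z/r)=\eps\,\xi(z)\), we also have
\(T_{g_-}R^{-2}T_{g_+}=\eps\overline L\). Therefore
\begin{equation}\label{eq:psi}
 \ip{\psi_{j+1}}{1}=\eps^{-1}(\overline L{}^{\,j})_{00}.
\end{equation}
Differentiation gives \(L\,\partial_n\psi_j=\partial_n\psi_{j-1}-(\partial_nL)\psi_j\). At
a real soliton \(L\) is self-adjoint, so pairing with \(\psi_l\) gives
\[
 \ip{\partial_n\psi_j}{\psi_{l-1}}
 =\ip{\partial_n\psi_{j-1}}{\psi_l}-\ip{(\partial_nL)\psi_j}{\psi_l}.
\]
Iterating,
\begin{equation}\label{eq:dpsi}
 \partial_n\ip{\psi_j}{1}=-\sum_{l=1}^j\ip{(\partial_nL)\psi_{j+1-l}}{\psi_l}.
\end{equation}
Since \(L\) is injective, \((w-L)^{-1}1=-\sum_{j=0}^kw^j\psi_{j+1}+O(w^{k+1})\). With
\eqref{eq:psi} and \eqref{eq:barmoments} this gives the first expansion. By
\eqref{eq:dpsi}, the expansion of \(W_n\) is obtained by applying \(\partial_n\) to its
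coefficients. This gives the second expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
On \(U_\delta\), the Hamiltonians have the values \eqref{eq:Mvalues}. This follows from
\eqref{eq:moments}, Lemma~\ref{lem:negative}, and the formula for \(W\) in the proof of
Proposition~\ref{prop:solitons}.

Let \(D_j\) be \(-i\) times the derivative in the argument of \(x_j\), on the manifold of
real \(N\)-solitons. On the tau functions, the Toda derivatives \eqref{eq:times} are
\[
 \partial_{t_k}=\sum_j(1-q^k)\,a_j^kD_j,\qquad
 \partial_{\bar t_k}=\sum_j(1-q^{-k})\,a_j^{-k}D_j.
\]
Propositions~\ref{prop:vectorfield} and~\ref{prop:solitons} give
\(\{M_k,\eta\}=\partial_{t_k}\eta\). Dividing by \(\eta\) gives
\(\{M_k,\alpha_n\}=\partial_{t_k}\alpha_n\). Multiply by \(w^{-k}\) and sum over \(k\).
We obtain the identity of rational functions
\[
 -\sgn(n)\,(1-q^{|n|})\,\frac{W_{-n}(w)}{W(w)}
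 =\sum_j\Bigl(\frac{w}{w-a_j}-\frac{w}{w-qa_j}\Bigr)D_j\alpha_n.
\]
Now expand at \(w=0\). By Lemma~\ref{lem:negative}, the coefficient of \(w^k\) is the
identity \(\{\bM_k,\alpha_n\}=-\partial_{\bar t_k}\alpha_n\).

Cauchy's estimate gives \(D_j\alpha_n=O(\delta^{|n|})\), locally uniformly on the part of
\(U_\delta\) of order \(N\). So the chain rule of Lemma~\ref{lem:tame}(iii) applies. For
every tame series \(F\) and every small \(\delta\), independently of \(N\),
\begin{equation}\label{eq:chain}
 \{M_k,F\}=\partial_{t_k}F,\qquad-\{\bM_k,F\}=\partial_{\bar t_k}F
 \qquad\text{on }U_\delta.
\end{equation}
Brackets preserve tameness, so \eqref{eq:chain} can be iterated.

Let \(E\in\Ser\) be obtained from a Toda equation by replacing the derivatives with
brackets and setting \(z=1\). Fix \(q\in(0,1)\) outside the poles of the coefficients of
the equation. Then \(E\) is tame, and it vanishes on \(U_\delta\) for small \(\delta\). By
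Lemma~\ref{lem:density} with \(\rho=2/\delta\), it vanishes whenever \(\eps>0\),
\(\alpha_{-n}=\bar\alpha_n\), only finitely many \(\alpha_n\) are nonzero, and these are
small. So every coefficient of \(E\) vanishes at this value of \(q\). The coefficients are
rational in \(r\), and hence \(E=0\). By \eqref{eq:chain} and \eqref{eq:Mvalues}, the same
argument applies to the bracket of any two Hamiltonians.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:miwa}]
By Theorem~\ref{thm:toda} it suffices to prove the identity on solitons. Let \(s_w\) be
the substitution \(x_j\mapsto x_j(w-a_j)/(w-qa_j)\). Then \(\tau^w_\pm=s_w\tau_\pm\), and
\(s_0\) has the effect of \(z\mapsto z/q\). Put \(f=\tau_+(qz)\). Miwa's equation for the
soliton \(f\) \cite{Miwa}, at the points \(0,b,w\), is
\begin{equation}\label{eq:miwa}
 w\,(s_ws_0f)(s_bf)+(b-w)\,(s_bs_wf)(s_0f)-b\,(s_0s_bf)(s_wf)=0.
\end{equation}
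Replacing each subset in \eqref{eq:soliton} with its complement shows that
\(\tau_-(z)=\kappa\,s_bf\), where \(\kappa\) is \(z^{-N}\prod_jx_j^{-1}\) times a factor
independent of \(z\) and the \(x_j\). Since \(Y(w)=(1-b/w)\prod_j(w-a_j)/(w-qa_j)\),
\[
 Y(w)\,\tau_-^w(z)=(1-b/w)\,\kappa\,s_bs_wf,\qquad
 \eps\,\tau_-(z/q)=b\,\kappa\,s_0s_bf.
\]
Multiply \eqref{eq:miwa} by \(\kappa/w\).
\end{proof}

\subsection{The trace formulas}

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
Put \(Z(\eta)=-\sum_nn\log(1-|\zeta_n|^2)\). Put
\(P(\eta)=\sum_{n\geq1}n|\alpha_n|^2/(1-q^n)\) if \(\eta=e^\varphi\) with
\(\varphi\in W^{1/2,2}\), and \(P(\eta)=\infty\) otherwise. We show that \(Z=P\).

First let \(\eta\) be \(N\)-gap, and put \(c=S^*f_N\in K\). For \(f\in K\) we have
\(Sf=X^*f+\ip{f}{c}f_N\). So the relations \(S^*S=1\) and \(S^*LS=qL\) give
\[
 1=XX^*+cc^*,\qquad qL_K=XL_KX^*+\lambda_N\,cc^*,\qquad L_K:=L|_K.
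\]
Write \(\tau_+=\prod_j(1-\beta_jz)\). The eigenvalues of \(X\) are the \(r\beta_j\), and
\(|\beta_j|<1\). Hence \(G(s)=\sum_{l\geq0}s^lX^lcc^*(X^*)^l\) converges for
\(0<s\leq1/q\), with \(G(1)=1\) and \(\lambda_NG(1/q)=qL_K\). We have
\[
 \det G(s)=\frac{s^{N(N-1)/2}\,|\det(c,Xc,\dots,X^{N-1}c)|^2}
 {\prod_{i,j}(1-sq\beta_i\bar\beta_j)}.
\]
This is the Cauchy determinant when \(X\) is diagonalizable, and it extends to all \(X\)
by continuity. Comparing \(s=1\) with \(s=1/q\) gives
\[
 \prod_{n<N}\frac{\lambda_n}{q^n\eps}
 =\prod_{i,j}\frac{1-q\beta_i\bar\beta_j}{1-\beta_i\bar\beta_j}.
\]
The left side is \(e^Z\) by \eqref{eq:lambda}. The right side is \(e^P\), since
\(n\alpha_{-n}=(1-q^n)\sum_j\beta_j^n\). The formula for \(\eps\) is
\(\eps=q^{-N}\lambda_N\).

For the general case we use the Lebedev--Milin inequality
\(\log\int e^\varphi\leq\widehat\varphi_0+\sum_{n\geq1}n|\widehat\varphi_n|^2\), for real
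\(\varphi\) \cite{OPS}. Suppose that a sequence converges weakly in \(W^{1/2,2}\). Then it
converges in \(L^2\), and its exponentials are bounded in \(L^2\). So the exponentials
converge in \(L^1\).

If \(Z(\eta)<\infty\), replace \(\zeta_n\) with \(0\) for \(n>N\). The resulting measures
converge weakly to \(\eta\). By the finite-gap case their logarithms are bounded in
\(W^{1/2,2}\). Passing to a weakly convergent subsequence gives \(\eta=e^\varphi\), the
inequality \(P(\eta)\leq Z(\eta)\), and the formula for \(\eps\). If \(P(\eta)<\infty\),
then Lemma~\ref{lem:density} gives real solitons whose logarithms converge to \(\varphi\)
in \(W^{1/2,2}\). Their coordinates converge, and Fatou's lemma gives
\(Z(\eta)\leq P(\eta)\).

Finally, fix \(\lambda_0\) and the \(|\zeta_n|\), with \(Z<\infty\). On this compact torus
\(\log\eta\) is weakly continuous in \(W^{1/2,2}\), and its equivalent Hilbert norm
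\(((\log\eps)^2+P)^{1/2}\) is constant. So it is continuous in norm. The flow is a
translation of the torus, which gives almost periodicity.
\end{proof}

\subsection{An example}

Let \(N=1\) and \(\tau_+=1+xz\), with \(0<|x|<1\). Solving \(|x|^2=d_1\) gives
\[
 \eta=\eps\,\Bigl|\frac{1+qxz}{1+xz}\Bigr|^2,\qquad
 \lambda_0=a_1=\eps\,\frac{1-q|x|^2}{1-|x|^2},\qquad
 \lambda_n=q^n\eps\quad(n\geq1).
\]
The mean of \(\eta\) is \(\eps+\eps(1-q)^2|x|^2/(1-|x|^2)\). This equals
\((1-q)a_1+q\eps\), as in Theorem~\ref{thm:values}. The solution is the travelling wave
\(x(t)=e^{it(1-q)\lambda_0}x\). Both sides of the second trace formula equal
\((1-q|x|^2)/(1-|x|^2)\).

\section{Comparison with existing models}\label{sec:comparison}

The proofs above do not depend on this section.

\subsection{The bilinear equations}
In Hirota's notation, the coefficient of \(w^{-1}\) in Corollary~\ref{cor:miwa} is
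\[
 (D_{t_1}+M_1)\,\tau_-(z)\cdot\tau_+(z)=\eps\,\tau_-(z/q)\,\tau_+(qz).
\]
Modulo this equation and its \(t_1\)-derivative, the coefficient of \(w^{-2}\) is
\[
 (D_{t_2}+2M_2)\,\tau_-(z)\cdot\tau_+(z)
 =\eps\,(D_{t_1}+M_1)\,\tau_-(z/q)\cdot\tau_+(qz).
\]
Low-order equations of this kind are derived in \cite{ST2} by direct calculation with the
Poisson bracket.

\subsection{Orthogonal polynomials on the circle}
Let \(\Delta_k\) be the \(k\times k\) Toeplitz determinant of a fixed \(\eta\in\Meas\).
As \(q\to0\), the sum of principal minors gives
\(\tr\Lambda^kL\sim q^{k(k-1)/2}\Delta_k\), while Lemma~\ref{lem:gaps}(i) gives
\(\tr\Lambda^kL\sim\lambda_0\cdots\lambda_{k-1}\). Hence
\[
 1-|\zeta_n|^2\longrightarrow\Delta_{n+1}\Delta_{n-1}/\Delta_n^2.
\]
So the \(|\zeta_n|\) tend to the moduli of the Verblunsky coefficients.
Theorems~\ref{thm:coordinates} and~\ref{thm:szego} correspond to Verblunsky's theorem and
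to the strong Szeg\H{o} theorem \cite{Simon}. Toeplitz determinants are the integrals of
motion in the treatment of \(q=0\) in \cite{TS}.

\subsection{The Benjamin--Ono equation}
Put \(q=e^{-h}\) and \(\eta=1+hV\). Entry by entry,
\(L=1-h(z\partial_z-T_V)+O(h^2)\), and \(z\partial_z-T_V\) is the Lax operator of
\cite{GK}. The inequality \(\lambda_{n+1}\leq q\lambda_n\) corresponds to the fact that
consecutive eigenvalues of that operator differ by at least \(1\).

\subsection{The Nazarov--Sklyanin operator}
For smooth positive \(\eta\), and with \(g_\pm\) as in Lemma~\ref{lem:negative}, the
operators
\[
 L,\qquad R^2T_\eta,\qquad\eps\,T_{1/g_+}R^2\,T_{1/g_-}
\]
have the same nonzero eigenvalues. The third has the shape of the factorized operator of
\cite{NS}, with commuting functions in place of the half-vertex operators. The second has
the shape of the conjugated rank-one operator of \cite{Mic}.

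\appendix
\section{Convergence of the formal series}\label{sec:tame}

Fix \(0<q<1\). Call \(\sum_\bm c_\bm\alpha^\bm\) \emph{tame} if
\(|c_\bm|\leq C^{1+|\bm|}\) for some \(C\). A Laurent polynomial in \(\eps\) is tame if
its coefficients are.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item[(i)] The tame series form a ring. If \(H\) and \(F\) are tame and \(H\) has weight
zero, then \(\{H,F\}\) is tame.
\item[(ii)] The series \(\tau_\pm(q^j)\), \(M_k\) and \(\bM_k\) are tame.
\item[(iii)] For small \(\delta\), a tame series \(F\) converges absolutely and uniformly
on \(|\alpha_n|\leq\delta^{|n|}\). It can be differentiated term by term along any curve
in this set with \(\dot\alpha_n=O(\delta^{|n|})\). For \(H\) as in (i), the identity
\(\{H,F\}=\sum_n\{H,\alpha_n\}\,\partial_nF\) holds there with absolute convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A monomial of size \(s\) has at most \(2^s\) factorizations
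\(\alpha^{\bm'}\alpha^{\bm''}\). This gives the statement about products. In
\eqref{eq:bracket}, the monomial \(\alpha^{\bm'}\) occurs in \(\partial_nH\) only when
\(n\) is minus its weight, so \(|n|\leq s\). The coefficient in \(\{H,F\}\) therefore has
modulus at most \(2^s(s+1)^2C^{2+3s}\).

(ii) The coefficients of size \(s\) in \(\tau_\pm(q^j)\) are bounded by
\((q^{-|j|}/(1-q))^s\). The entries \((L^k)_{00}\) and \((\overline L{}^{\,k})_{00}\) are
sums over paths \(0=j_0,j_1,\dots,j_k=0\). A monomial of size \(s\) can be divided among
the \(k\) steps in at most \(k^s\) ways. Each division determines the path, and all
\(j_i\leq s\). Apart from the power of \(\eps\), its coefficient therefore has modulus at
most \((kq^{-k-1})^s\). By \eqref{eq:moments} and \eqref{eq:barmoments}, the Hamiltonians
are polynomials in these entries.

(iii) There are at most \(4^s\) monomials of size \(s\). Each has modulus at most
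\(\delta^s\), and its derivative along the curve is \(O(s\delta^s)\). The estimate in (i)
bounds the sum of the moduli of all contributions to a coefficient, which gives the last
statement.
\end{proof}

\end{document}
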